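\documentclass[a4paper]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theoremx}{Theorem}
\renewcommand{\thetheoremx}{\Alph{theoremx}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}

\newcommand{\IZ}{\mathbb{Z}}
\newcommand{\IQ}{\mathbb{Q}}
\newcommand{\IR}{\mathbb{R}}
\newcommand{\IC}{\mathbb{C}}
\newcommand{\IS}{\mathbb{S}}
\newcommand{\IF}{\mathbb{F}}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Fix}{Fix}

\title{A short proof of the Berger conjecture in dimension three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dittmer recently proved Berger's conjecture in dimension three: if every geodesic of a simply connected Riemannian $3$-manifold is closed, then all prime geodesics are equally long. We give a short, self-contained proof. The space of oriented geodesics is a $4$-manifold with second Betti number two and signature zero, and each family of exceptional geodesics is a sphere of positive self-intersection in it. Hence there is at most one such family. A single family is excluded by pulling back one mod $2$ class of degree four along the map that traverses a loop twice.
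\end{abstract}

\tableofcontents

\section*{Introduction}

A geodesic of a Riemannian manifold $M$ is closed if it is periodic. All geodesics are closed on the compact symmetric spaces of rank one and, as Zoll's surfaces show, on many less symmetric spheres; see \cite{Besse}. Wadsley \cite{Wadsley} proved that the geodesics of such a manifold share a period, so that the geodesic flow is a circle action on the unit tangent bundle $T^1M$. Berger conjectured that this action is free when $M$ is simply connected. This was confirmed for $\IS^2$ by Gromoll and Grove \cite{GG}, and for topological spheres of dimension at least four by Radeschi and Wilking \cite{RW}.

In dimension three, Olsen \cite{Olsen} showed that the isotropy set, where the action is not free, is a disjoint union of lens spaces with fundamental groups of even order. Dittmer then settled the conjecture in two papers. The first \cite{D1} shows that the isotropy orders are odd, and excludes a connected isotropy set by computing the integral cohomology of the free loop space, ordinary and equivariant, up to degree ten. The second \cite{D2} excludes two or more components. It uses a symplectic resolution of $T^1M/\IS^1$, the normal Euler number of an immersed sphere, and the classification theorems of Freedman and McDuff. We give a shorter proof of Dittmer's theorem, which uses no result of these two papers.

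\begin{theoremx}\label{thmA}
If every geodesic of a simply connected Riemannian $3$-manifold $M$ is closed, then all unit speed geodesics of $M$ have the same least period.
\end{theoremx}

The second theorem of \cite{D2} follows in a few lines along the way. It is not needed for Theorem~\ref{thmA}.

\begin{theoremx}\label{thmB}
Under the same hypotheses, $T^1M/\IS^1$ is homeomorphic to $\IS^2\times\IS^2$.
\end{theoremx}

The proof of Theorem~\ref{thmA} runs as follows. Each component of the isotropy set is a circle bundle, of even Euler number $n_i\geq2$, over a sphere $S_i\subset T^1M/\IS^1$. Let $q_i$ be its isotropy order, and let $w$ be the winding number of the linearized flow over one common period. Positivity of the Morse index gives $w>q_i$, and therefore
\[
S_i\cdot S_i=wn_i-2q_i>0.
\]
The quotient has $b_2=2$, and reversing geodesics is a free involution that forces its signature to vanish. So it cannot contain two disjoint spheres of positive self-intersection.

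If there is exactly one component, the shortest geodesics have index two and their double iterates have index four. The equivariant mod $2$ Thom class at the second level is then the product of the Euler class with a class of degree two. Doubling loops annihilates this product, but it cannot annihilate the Thom class.

Section~\ref{secisotropy} reproves results of Olsen \cite{Olsen}, with a Morse-theoretic count of the kind used there and in \cite{RW}. The Morse--Bott property and the parity of the index are due to Wilking \cite{Wilking}. From Dittmer we take the division into one and several components, the smoothing of the quotient, and the formula for $S_i\cdot S_i$, which he obtains for two components in Claims 3 and 4 of \cite{D2}. Restriction to the fixed loops of a cyclic group is a standard device; compare \cite{Hingston}. The new steps are the two concluding arguments, in Section~\ref{secmain}.

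\section{Preliminaries}

\subsection{Geodesic flow}

Let $M$ be as in Theorem~\ref{thmA}, and put $Y=T^1M$. By Wadsley's theorem we may rescale the metric so that the geodesic flow $\phi_t$ is an effective action of $\IS^1=\IR/\IZ$ on $Y$. Its isotropy groups are finite. The manifold $M$ is compact, hence a homotopy $3$-sphere, and $Y\cong M\times\IS^2$ because orientable $3$-manifolds are parallelizable.

The map $A(v)=-v$ satisfies $A\phi_t=\phi_{-t}A$, so it extends the action to $O(2)$. No orbit of the flow is $A$-invariant, since $\phi_tv=-v$ would give $\phi_{t/2}v=-\phi_{t/2}v$. Thus $A$ induces a free involution $\tau$ of
\[
X=Y/\IS^1.
\]

Let $\alpha$ be the Liouville contact form on $Y$, and let $\xi=\ker\alpha$. The geodesic vector field $Z$ is the Reeb field of $\alpha$, and $A^*\alpha=-\alpha$. Polar decomposition of $d\alpha$ with respect to an $O(2)$-invariant metric gives a complex structure $J$ on $\xi$ for which $d\alpha(\cdot,J\cdot)$ is a Hermitian metric. Then $d\phi_t$ is unitary on $\xi$, and $dA$ is antilinear.

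Each component of $\Fix(\phi_\ell)$ is a closed submanifold whose tangent spaces are the sum of $\IR Z$ and a complex subspace of $\xi$. It is therefore a contact manifold. It equals $Y$ if $\ell\in\IZ$, and has dimension $1$ or $3$ otherwise.

\subsection{Free loop space and critical manifolds}

Let $\Lambda=W^{1,2}(\IS^1,M)$, with the circle acting by rotation of loops, and identify $M$ with the constant loops. A smooth homotopy equivalence $M\simeq\IS^3$ induces an equivariant homotopy equivalence $(\Lambda,M)\simeq(\Lambda\IS^3,\IS^3)$. Since $\IS^3$ is a group, we also have, non-equivariantly,
\begin{equation}\label{eqloop}
(\Lambda,M)\simeq\IS^3\times(\Omega\IS^3,*).
\end{equation}

The critical points of the energy $E(c)=\int_0^1|\dot c|^2dt$ with value $\ell^2>0$ are the closed geodesics of length $\ell$. The map $c\mapsto\dot c(0)/\ell$ identifies them with $\Fix(\phi_\ell)$, and it identifies the periodic Jacobi fields with the tangent vectors of $\Fix(\phi_\ell)$. Hence $E$ is a Morse--Bott function. A \emph{critical manifold of length $\ell$} is a component $K$ of this critical set. Reversing loops corresponds to $A$ and preserves the index.

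Let $N_c$ be the sum of the negative eigenspaces of the Jacobi operator on periodic vector fields along $c$. These spaces form the \emph{negative bundle} $N(K)$, of rank $\ind K$. If $c=\gamma^m$ is an $m$-fold iterate, then
\begin{equation}\label{eqfixed}
\text{the vectors of $N_c$ fixed by $\IZ/m\subset\IS^1$ are the iterates of the vectors of $N_\gamma$.}
\end{equation}

We use equivariant Morse--Bott theory in the following form \cite[Chapter 2]{Klingenberg}. The loops of energy below the first positive critical value deformation retract equivariantly onto $M$. If $a>0$ is the only critical value in $[a,b)$, then the pointwise exponential map on small disc bundles induces an isomorphism
\begin{equation}\label{eqmorse}
H^*_{\IS^1}(\{E<b\},\{E<a\})\cong\bigoplus_{E(K)=a}H^*_{\IS^1}(DN(K),\partial DN(K)),
\end{equation}
and likewise in homology.

\subsection{The linearized flow and the index}

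The vertical bundle $\mathcal V\subset\xi$ of $Y\to M$ is Lagrangian, and it is oriented by an orientation of $M$. An oriented orthonormal basis $e_1,e_2$ of $\mathcal V_v$ is a unitary basis of $\xi_v$. So $s=e_1\wedge e_2$ is a well-defined unit section of $\det_\IC\xi$. Define a smooth function $\rho:Y\times\IR\to\IR$ by
\[
d\phi_t\,s(v)=e^{2\pi i\rho(v,t)}s(\phi_tv),\qquad\rho(v,0)=0.
\]
Then $w:=\rho(v,1)$ is an integer, hence independent of $v$. We have $\rho(v,t+t')=\rho(v,t)+\rho(\phi_tv,t')$, and every period is rational. It follows that
\begin{equation}\label{eqrho}
\rho(v,\ell)=w\ell\qquad\text{whenever }\phi_\ell v=v.
\end{equation}

We need the classical index theorem for periodic orbits; see \cite[Theorem 7.3.4]{Long} or \cite[Theorem 2.3.5]{Mazzucchelli}. It states that \emph{the Morse index of a closed geodesic equals the Conley--Zehnder--Long index of the linearized flow, written in a periodic symplectic trivialization in which the vertical bundle is constant}. The direction along the geodesic contributes zero to both indices, so one may work in $\xi$.

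The Conley--Zehnder--Long index is additive under direct sums, and is invariant under conjugation and under homotopies with fixed endpoints. Its value on the path $t\mapsto e^{2\pi i\theta t}\in U(1)$, $t\in[0,1]$, is $2\lceil\theta\rceil-1$. The sign agrees with our choice of $J$: on the round unit sphere a normal Jacobi field $W$ has complex coordinate $W'+iW$, on which the flow acts by $e^{it}$.

\begin{lemma}\label{lemindex}
Every critical manifold has even index. If $K$ has length $\ell$ and $\dim K\geq3$, then
\[
\ind K=2\lceil w\ell\rceil-2.
\]
\end{lemma}

\begin{proof}
In a periodic oriented orthonormal frame of $\mathcal V$, the linearized flow along $c\in K$ is a path in $U(2)$. By \eqref{eqrho}, its determinant makes $w\ell$ turns. Since $\det$ is an isomorphism on fundamental groups, the path is homotopic, with fixed endpoints, to a conjugate of
\[
t\mapsto\operatorname{diag}(e^{2\pi i\theta_1t},e^{2\pi i\theta_2t}),\qquad\theta_1+\theta_2=w\ell.
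\]
Thus $\ind K=2\lceil\theta_1\rceil+2\lceil\theta_2\rceil-2$. If $\dim K\geq3$, the endpoint has the eigenvalue $1$, so one of the $\theta_j$ is an integer.
\end{proof}

\section{Determining the isotropy set and the quotient $T^1M/\IS^1$}

\subsection{The isotropy set}\label{secisotropy}

In Poincar\'e series, the variable $z$ has degree two.

\begin{lemma}\label{lemorbit}
Let $K$ be a critical manifold of dimension $2d+1$. Then $K/\IS^1$ is simply connected, and its rational Poincar\'e polynomial is $(1+z)^d$. Moreover, $N(K)$ is orientable.
\end{lemma}

\begin{proof}
The isotropy groups are finite, so $H^*_{\IS^1}(K;\IQ)=H^*(K/\IS^1;\IQ)$. If $d=0$, the quotient is a point.

If $d=2$, the quotient is $X$. It is simply connected because $Y$ is simply connected and $\IS^1$ is connected \cite[II.6]{Bredon}. Its cohomology vanishes above degree four, so the Gysin sequence of $Y\simeq\IS^3\times\IS^2$ gives the Betti numbers $1,0,2,0,1$.

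If $d=1$, then $K$, viewed in $Y$, is a component of the fixed set of some subgroup $\IZ/p$ of prime order. Smith's inequality \cite[Chapter III]{Bredon} gives
\[
2+2b_1(K;\IF_p)=\dim H^*(K;\IF_p)\leq\dim H^*(Y;\IF_p)=4,
\]
where the first equality holds because $K$ is orientable. The quotient is a closed surface, oriented by $d\alpha$, whose first rational cohomology injects into that of $K$. Its first Betti number is at most one, so it is a sphere.

Finally, write $c\in K$ as $\gamma^m$ with $\gamma$ prime. By \eqref{eqfixed}, a generator of the stabilizer $\IZ/m$ acts on $N_c$ with determinant $(-1)^{\ind c-\ind\gamma}$, which is $1$ by Lemma~\ref{lemindex}. Hence the orientation cover of $N(K)$ descends to a double cover of $K/\IS^1$, and this cover is trivial.
\end{proof}

\begin{prop}\label{propcount}
There are no critical manifolds of dimension one, and
\begin{equation}\label{eqcount}
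\sum_{\dim K=3}z^{\ind K/2}+(1+z)\sum_{\dim K=5}z^{\ind K/2}=z+z^2+z^3+\cdots.
\end{equation}
In particular, the indices of the critical manifolds are positive and pairwise distinct.
\end{prop}

\begin{proof}
By the two lemmas and the Thom isomorphism, the rational homology groups in \eqref{eqmorse} are concentrated in even degrees. All connecting homomorphisms therefore vanish, and the Poincar\'e series of $H_*^{\IS^1}(\Lambda,M;\IQ)$ is
\[
\sum_Kz^{\ind K/2}(1+z)^{(\dim K-1)/2}.
\]
This series is the same as for the round sphere. There the critical manifolds have dimension five and indices $2,6,10,\dots$, so the series equals $z(1+z)/(1-z)$. Dividing by $1+z$ gives \eqref{eqcount} with the additional term
\[
\frac1{1+z}\sum_{\dim K=1}z^{\ind K/2}
\]
on the left. Reversal pairs off the one-dimensional critical manifolds, since no orbit is $A$-invariant. If any existed, the lowest nonzero coefficient of the additional term would be at least $2$. This is impossible, because the other terms on the left have nonnegative coefficients and every coefficient on the right is at most $1$.
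\end{proof}

\begin{corollary}\label{corisotropy}
The isotropy set is a disjoint union of closed connected $3$-manifolds $C_1,\dots,C_k$, where $k\geq0$. All points of $C_i$ have the same isotropy group $\IZ/q_i$, and $w>q_i$. The projection $C_i\to S_i:=C_i/\IS^1$ is a circle bundle over a $2$-sphere, and its Euler number
\[
n_i=\int_{S_i}q_i\,d\alpha
\]
is positive and even. Here $S_i$ is oriented by $d\alpha$.
\end{corollary}

\begin{proof}
By Proposition~\ref{propcount}, all components of the fixed sets of nontrivial subgroups of $\IS^1$ are closed $3$-manifolds. Suppose two of them meet at $v$. Both contain the component through $v$ of the fixed set of the stabilizer of $v$, so both are equal to it. This gives the decomposition and the constancy of the isotropy groups. By Lemma~\ref{lemorbit}, each $S_i$ is a sphere.

Regard $C_i$ as a critical manifold of length $1/q_i$. Its index $2\lceil w/q_i\rceil-2$ is positive, so $w>q_i$. No other critical manifold has this index, so $A(C_i)=C_i$.

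The form $q_i\alpha$ is a connection on $C_i\to S_i$ with integral $1$ over each fibre. Hence $n_i$ is the Euler number up to the sign convention, and it is positive. Since $\tau$ is free, $C_i\to S_i/\tau$ is a principal $O(2)$-bundle. Thus the plane bundle associated with $C_i\to S_i$ is pulled back from $S_i/\tau$. A double covering of closed surfaces induces zero on $H^2(\,\cdot\,;\IF_2)$, so the second Stiefel--Whitney class of this bundle vanishes. Hence $n_i$ is even.
\end{proof}

\subsection{The intersection form of the quotient}

Let $\nu_i$ be the orthogonal complement of $\xi\cap TC_i$ in $\xi|_{C_i}$. This complex line bundle is the normal bundle of $C_i$, and $\IZ/q_i$ acts faithfully on its fibres by rotations. The map $\eta\mapsto\eta^{\otimes q_i}$ therefore induces a homeomorphism from $\nu_i/\IS^1$ onto the complex line bundle
\[
\mathcal N_i=\nu_i^{\otimes q_i}/\IS^1\longrightarrow S_i.
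\]
It is a diffeomorphism away from the zero section. Using $O(2)$-equivariant tubular neighbourhoods of the $C_i$, we thus make $X$ a closed smooth $4$-manifold in which $S_i$ has normal bundle $\mathcal N_i$. We orient $X$ by $J$, or equivalently by $(d\alpha)^2$ on the regular part. The involution $\tau$ is smooth, since it acts on $\mathcal N_i$ by an antilinear bundle map, and it preserves the orientation.

\begin{lemma}\label{lemsignature}
The manifold $X$ has $b_2(X)=2$ and signature zero. Moreover, $b_2(X/\tau)=0$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lemorbit}, $b_2(X)=2$ and $\chi(X)=4$. The closed oriented manifold $X/\tau$ has Euler characteristic $2$ and finite fundamental group, so $b_2(X/\tau)=0$. By Hirzebruch's signature theorem, the signature of $X$ is twice that of $X/\tau$.
\end{proof}

\begin{lemma}\label{lemself}
For each $i$ we have $S_i\cdot S_i=wn_i-2q_i$.
\end{lemma}

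\begin{proof}
We drop the index $i$. Along $C$ we have $\det_\IC\xi=(\xi\cap TC)\otimes\nu$. So the $q$th power of this bundle is, equivariantly, the pullback of the line bundle $TS^{\otimes q}\otimes\mathcal N$, which has degree $2q+S\cdot S$.

Pull back a unitary connection from $TS^{\otimes q}\otimes\mathcal N$, and define a real $1$-form $\beta$ on $C$ by
\[
\nabla s^{\otimes q}=-2\pi i\,\beta\otimes s^{\otimes q}.
\]
Then $d\beta$ is the pullback of the first Chern form. Parallel transport along an orbit is given by the linearized flow, so $e^{2\pi iq\rho(v,t)}s^{\otimes q}(\phi_tv)$ is parallel. By \eqref{eqrho}, the integral of $\beta$ over each fibre of $C\to S$ is therefore $q\rho(v,1/q)=w$. Integration over the fibres and Stokes' theorem give
\[
2q+S\cdot S=\int_Cq\alpha\wedge d\beta=\int_C\beta\wedge q\,d\alpha=wn.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmB}]
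Since $b_2(X/\tau)=0$, the involution acts as $-1$ on the free group $H_2(X;\IZ)$. Represent a class $a$ by a map $f$ from a closed oriented surface whose projection to $X/\tau$ is a self-transverse immersion. The solutions of $f(p)=\tau f(p')$ are then transverse and come in pairs $(p,p')$, $(p',p)$. Hence $a\cdot a=-a\cdot\tau_*a$ is even. An even unimodular form of rank two and signature zero is that of $\IS^2\times\IS^2$. By Freedman's theorem \cite{Freedman}, the intersection form determines a closed simply connected smooth $4$-manifold up to homeomorphism.
\end{proof}

\section{Proof of the main theorem}\label{secmain}

\begin{lemma}\label{lemone}
The number $k$ of components of the isotropy set is not $1$.
\end{lemma}

\begin{proof}
Suppose that $k=1$, and put $q=q_1$. The critical manifolds are then $K_1,K_2,\dots$, where $K_a$ has length $a/q$ and $K_1\cong C_1$. By Lemma~\ref{lemindex} and Proposition~\ref{propcount}, their indices are strictly increasing. As $\dim K_1=3$, equation \eqref{eqcount} gives
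\[
\ind K_1=2,\qquad\ind K_2=4,\qquad\ind K_a\geq6\quad(a\geq3).
\]
Put $\Lambda_a=\{E<(a+1)^2/q^2\}$, so that $\Lambda_0$ deformation retracts equivariantly onto $M$. All cohomology below has coefficients in $\IF_2$, and $e$ is the generator of $H^2(B\IS^1)$.

By \eqref{eqloop}, the group $H^j(\Lambda,M)$ vanishes for $j=0,1,3$ and is $\IF_2$ for $j=2$. The Gysin sequence shows that $H^2_{\IS^1}(\Lambda,M)\cong H^2(\Lambda,M)$. Let $u$ be the generator. The exact piece
\[
0=H^3(\Lambda,M)\longrightarrow H^2_{\IS^1}(\Lambda,M)\xrightarrow{\ e\ }H^4_{\IS^1}(\Lambda,M)
\]
shows that $eu\neq0$.

\medskip
\noindent\textbf{Claim 1.} \emph{The class $eu$ is the image of a class $\Theta\in H^4_{\IS^1}(\Lambda,\Lambda_1)$ that restricts to the equivariant Thom class of $N(K_2)$.}

The circle acts freely on $K_1$. By \eqref{eqmorse} and the Thom isomorphism,
\[
H^*_{\IS^1}(\Lambda_1,M)\cong H^{*-2}_{\IS^1}(K_1)=H^{*-2}(S_1).
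\]
Here $e$ acts as the Euler class of $C_1\to S_1$ modulo $2$, which is zero because $n_1$ is even. So $eu$ vanishes on $(\Lambda_1,M)$, and it is the image of a nonzero class $\Theta\in H^4_{\IS^1}(\Lambda,\Lambda_1)$.

Since $\ind K_a\geq6$ for $a\geq3$, we have $H^4_{\IS^1}(\Lambda,\Lambda_2)=0$. Hence $\Theta$ remains nonzero in $H^4_{\IS^1}(\Lambda_2,\Lambda_1)\cong H^0_{\IS^1}(K_2)=\IF_2$. The only nonzero element of this group is the Thom class, which proves Claim~1.

\medskip
Now consider the doubling map $\psi:\Lambda\to\Lambda$, $c\mapsto c^2$. It sends $M$ to $M$ and $\Lambda_0$ into $\Lambda_1$, and its image is fixed by $\IZ/2\subset\IS^1$. Restricting to this subgroup and pulling back along $\psi$ gives the vertical maps of a commutative diagram
\[
\begin{array}{ccc}
H^*_{\IS^1}(\Lambda,\Lambda_1)&\longrightarrow&H^*_{\IS^1}(\Lambda,M)\\[3pt]
{\scriptstyle\Psi}\big\downarrow&&\big\downarrow{\scriptstyle\Psi}\\[3pt]
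\IF_2[x]\otimes H^*(\Lambda,\Lambda_0)&\overset{\cong}{\longrightarrow}&\IF_2[x]\otimes H^*(\Lambda,M).
\end{array}
\]
Here $\IF_2[x]=H^*(B\IZ/2)$ with $\deg x=1$, and $e$ restricts to $x^2$.

\medskip
\noindent\textbf{Claim 2.} \emph{We have $\Psi(\Theta)=0$.}

Since $H^0(\Lambda,M)=H^1(\Lambda,M)=0$, the class $\Psi(u)$ is the ordinary pullback $\psi^*u\in H^2(\Lambda,M)$. By \eqref{eqloop} and the Hurewicz theorem, $H_2(\Lambda,M;\IZ)\cong\pi_2(\Omega M)$. On based loops, $\psi$ concatenates a loop with itself, so it acts on this group as multiplication by $2$. Thus $\Psi(u)=0$ and $\Psi(eu)=x^2\Psi(u)=0$. Claim~2 follows from the diagram.

\medskip
To reach a contradiction, take $c\in K_1$ and a small disc $D\subset N_c$. The exponential map sends $(D,\partial D)$ into $(\Lambda,\Lambda_0)$ and commutes with doubling. By \eqref{eqfixed}, doubling identifies the plane $N_c$ with the subspace of $N_{c^2}$ fixed by $\IZ/2$. Since $c^2\in K_2$ has index four, we obtain
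\[
N_{c^2}=N_c\oplus\IR^2_-,
\]
where $\IZ/2$ acts on $\IR^2_-$ by $-1$. The equivariant Thom class of this sum restricts on $N_c$ to the Thom class of $N_c$ times the mod $2$ Euler class of $\IR^2_-$, and the latter is $x^2$. By Claim~1, the restriction of $\Psi(\Theta)$ to $(D,\partial D)$ is therefore $x^2$ times the generator of $H^2(D,\partial D)$. This is nonzero, contrary to Claim~2.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmA}]
By Corollary~\ref{corisotropy} and Lemma~\ref{lemself}, each sphere $S_i\subset X$ satisfies
\[
S_i\cdot S_i=wn_i-2q_i\geq2(w-q_i)>0.
\]
If $k\geq2$, the disjoint spheres $S_1$ and $S_2$ span a positive definite plane in $H_2(X;\IR)$. This is impossible, since $X$ has $b_2=2$ and signature zero by Lemma~\ref{lemsignature}. The case $k=1$ is excluded by Lemma~\ref{lemone}. Hence $k=0$. The circle acts freely on $T^1M$, and every unit speed geodesic has least period $1$.
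\end{proof}

\end{document}
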